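\documentclass[reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\semi}{\mathsf{s}}
\newcommand{\nilp}{\mathsf{n}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\lpr}{\mathfrak{l}^{\mathsf{pr}}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\too}{\longrightarrow}

\numberwithin{equation}{section}
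\newtheorem{mtheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Short proofs of slice theorems]{Short proofs of the slice theorems for Hamiltonian actions of complex reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crooks, Goldin, and Loizides established two slice theorems for Hamiltonian actions of complex reductive groups, and a third for symplectic groupoids. We give short proofs of all three at full strength, using nothing about decomposition classes beyond their definition. The principal decomposition class is found by minimizing an integer over the moment map image. The natural and complementary slices are computed explicitly from the fact that two adjoint orbits in one decomposition class stay a bounded distance apart.
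\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
The cross-section theorems of Guillemin--Sternberg \cite{GS} and Lerman--Meinrenken--Tolman--Woodward \cite{LMTW} reduce the study of a Hamiltonian action of a compact group to that of a smaller group on a symplectic submanifold. For complex reductive groups, the cross-sections of Knop \cite{Kn} and Losev \cite{Lo} take account of the semisimple part of the moment map. Crooks--Goldin--Loizides \cite{CGL} also take account of the nilpotent part, by means of Slodowy slices and decomposition classes. Their proofs draw on the structure theory of these classes, on Lusztig--Spaltenstein induction, and on symplectic reduction along a submanifold.

\subsection{Objectives}
Our aim is to prove the three main theorems of \cite{CGL} without those tools. Two elementary facts take their place.
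\begin{itemize}
\item[(A)] On a suitable transversal through $x$, the integer $\dim\g_{y_\semi}+\dim\g_y$ is largest at $y=x$, and the points attaining the maximum form an explicit open subset of an affine space (Proposition \ref{p:max}).
\item[(B)] Any two adjoint orbits in one decomposition class are at finite Hausdorff distance (Lemma \ref{l:distance}).
\end{itemize}
Each is proved in a few lines. The first leads to Main Theorem \ref{t:1}, and the second to Main Theorem \ref{t:2}.

\subsection{Main results}\label{s:results}
A \textit{Poisson transversal} is a submanifold of a Poisson manifold that meets each symplectic leaf transversally and in a symplectic submanifold. When a group or groupoid acts, a Poisson transversal that is transverse to the orbits is called a \textit{Poisson slice}, or a \textit{symplectic slice} if the ambient manifold is symplectic.

Throughout, $G$ is a connected complex reductive algebraic group. Its Lie algebra $\g$ is identified with $\g^*$ through an invariant, non-degenerate, symmetric form $\langle\cdot,\cdot\rangle$. We write $gy$ for the adjoint action, subscripts for stabilizers and centralizers, and $y=y_\semi+y_\nilp$ for the Jordan decomposition. Two elements $y,y'$ lie in the same \textit{decomposition class} \cite{BK} if the pairs $(\g_{y_\semi},y_\nilp)$ and $(\g_{y'_\semi},y'_\nilp)$ are $G$-conjugate. For a Levi subalgebra $\fl$ with center $\z(\fl)$, let $\z(\fl)_\gen$ consist of the elements of $\z(\fl)$ whose centralizer in $\g$ has least dimension. These are the semisimple elements with centralizer $\fl$. The decomposition classes are therefore the sets $G(\z(\fl)_\gen+\cO)$, with $\cO$ a nilpotent orbit in $\fl$.

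The three statements below are Main Theorems 1--3 of \cite{CGL}.

\begin{mtheorem}[Principal decomposition classes]\label{t:1}
Let $\mu:M\too\g$ be the moment map of a connected holomorphic Hamiltonian $G$-space or an irreducible Hamiltonian $G$-variety, with $M\neq\emptyset$.
\begin{itemize}
\item[\textup{(i)}] Exactly one decomposition class $\D_M$ meets $\mu(M)$ in an open dense subset of $\mu(M)$.
\item[\textup{(ii)}] The set $\mu^{-1}(\D_M)$ is $G$-invariant, open, and dense in $M$.
\item[\textup{(iii)}] For each $x\in\D_M$, the identity component $[G_{x_\semi},G_{x_\semi}]_{x_\nilp}^{\circ}$ fixes $\mu^{-1}(x)$ pointwise.
\item[\textup{(iv)}] Write $\D_M=G(\z(\fl)_\gen+\cO)$, where $\fl$ is the Lie algebra of a Levi subgroup $L$. Take $e\in\cO$ and put $Z=e+\z(\fl)_\gen$. Then $Z\subset\D_M$ is a Poisson slice and $\mu^{-1}(Z)\subset M$ is a symplectic slice. The group $L_e$ preserves both, and its actions on them are Hamiltonian.
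\end{itemize}
\end{mtheorem}

Now take any $x\in\g$, and put $L=G_{x_\semi}$ and $\fl=\g_{x_\semi}$. Consider the sets
\begin{equation}\label{e:pieces}
L(\z(\fm)_\gen+\cO),\qquad \fm\subset\fl\text{ a Levi subalgebra},\quad \cO\subset\fm\text{ a nilpotent orbit}.
\end{equation}
As in \cite[Section 6.5]{CGL}, genericity is still measured in $\g$. The \textit{natural slice} $\cS_x$ is the union of those sets \eqref{e:pieces} having $x$ in their closure. Choose an $\mathfrak{sl}_2$-triple $\fT=(e,h,f)$ in $[\fl,\fl]$ with $e=x_\nilp$; it is zero if $x_\nilp=0$. Its Slodowy slice is $\cS_\fT=e+\fl_f$, and the \textit{complementary slice} is $\cS_{x,\fT}=\cS_x\cap\cS_\fT$. Let $\sss:T^*G\cong G\times\g\too\g$ be the projection in the left trivialization.

\begin{mtheorem}[Natural and complementary slices]\label{t:2}
Let $\mu:M\too\g$ be the moment map of a holomorphic Hamiltonian $G$-space or a Hamiltonian $G$-variety. Let $S$ be either $\cS_x$ or $\cS_{x,\fT}$. Then:
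\begin{itemize}
\item[\textup{(i)}] $S\subset\g$ is a Poisson slice;
\item[\textup{(ii)}] $\mu^{-1}(S)\subset M$ is a symplectic slice;
\item[\textup{(iii)}] $\sss^{-1}(S)\subset T^*G$ is a smooth symplectic subvariety;
\item[\textup{(iv)}] $GS\subset\g$ and $G\mu^{-1}(S)\subset M$ are open, and are the same for both choices of $S$;
\item[\textup{(v)}] the product form on $\sss^{-1}(S)\times\mu^{-1}(S)$, restricted to $\sss^{-1}(S)\times_S\mu^{-1}(S)\cong G\times\mu^{-1}(S)$, descends to a symplectic form on the quotient by the relation $(g,p)\sim(g',p')\Leftrightarrow gp=g'p'$, and the action induces a symplectomorphism
\[(G\times\mu^{-1}(S))/{\sim}\;\overset{\cong}{\too}\;G\mu^{-1}(S).\]
\end{itemize}
\end{mtheorem}

For a groupoid $\G\tto X$ with source $\sss$ and target $\ttt$, and for $S\subset X$, put $\G_S=\sss^{-1}(S)$ and $\G_S^S=\sss^{-1}(S)\cap\ttt^{-1}(S)$. The last theorem holds in the smooth, holomorphic, and complex-algebraic categories.

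\begin{mtheorem}[Slices for symplectic groupoids]\label{t:3}
Let $\G\tto X$ be a symplectic groupoid, $S\subset X$ a Poisson slice, and $\mu:M\too X$ the moment map of a Hamiltonian $\G$-space. Put $Y=\mu^{-1}(S)$. Then:
\begin{itemize}
\item[\textup{(i)}] $Y$ is a symplectic slice, and the action of $\G_S^S$ on $Y$ is Hamiltonian;
\item[\textup{(ii)}] $\G Y$ is open in $M$;
\item[\textup{(iii)}] the product form on $\G_S\times Y$, restricted to $\G_S\times_SY$, descends to a symplectic form on the quotient by $\G_S^S$, and the action induces a symplectomorphism
\[(\G_S\times_SY)/\G_S^S\overset{\cong}{\too}\G Y.\]
\end{itemize}
\end{mtheorem}

\subsection{Relation to earlier work}
The only earlier proofs of these theorems known to us are those in \cite{CGL}. The table lists their main inputs and what replaces each of them here.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{8.2cm}|p{5.6cm}|}
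\hline
\textbf{Input in \cite{CGL}} & \textbf{Replacement}\\
\hline
Finiteness and closure order of decomposition classes \cite{Br} & Not needed; we minimize the integer in (A)\\
\hline
Local closedness, smoothness, dimensions, and conormal spaces of these classes \cite{Br,TY,CrM} & Corollary \ref{c:smooth}, deduced from (A)\\
\hline
The formula for the closure of a class, Lusztig--Spaltenstein induction, and a root-theoretic description of $\cS_x$ & Fact (B) and a rescaling\\
\hline
Stabilizer subgroupoids and reduction along a submanifold \cite{CrM} & Base change of a submersion\\
\hline
\end{tabular}
\end{center}

Several of our ingredients are known, and we reprove them to keep the argument self-contained. The open set $\lpr$ of Section \ref{s:slices} comes from \cite{Kn} and \cite[Section 2.3]{Lo}. Its intersection $\Sigma$ with $\cS_\fT$ is the generalized Slodowy slice of Bulois--Hivert \cite[Sections 2 and 3]{BH}. Building on Slodowy \cite{Sl} and Katsylo \cite{Ka}, they show that $G\times\Sigma\too\g$ is smooth, and that a class meets $\Sigma$ exactly when its closure contains $x$. The contraction argument in Proposition \ref{p:transversal} is due to Gan--Ginzburg \cite{GG}. The pullback lemma for Poisson transversals and its application to $\G_S^S$ are due to Frejlich--M\u{a}rcu\c{t} \cite{FM1,FM2}.

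Fact (B) is a metric form of the parabolic description of orbits behind Borho and Kraft's work on associated cones \cite{BK}. Its first step, the computation of a unipotent orbit, is classical and is also used in \cite[Section 6.8]{CGL}. Our proof of Main Theorem \ref{t:3} is the principal bundle argument familiar from Morita equivalence of symplectic groupoids \cite{Xu}. What we contribute is the reduction of Main Theorems \ref{t:1} and \ref{t:2} to (A) and (B), together with the resulting formulas for the two slices in Proposition \ref{p:formula}.

\subsection{Organization}
Section \ref{s:prelim} records the standard background. Section \ref{s:slices} proves (A) and (B) and computes the slices. Main Theorem \ref{t:1} is proved in Section \ref{s:principal}, and Main Theorems \ref{t:3} and \ref{t:2} in Section \ref{s:groupoids}.

\section{Preliminaries}\label{s:prelim}

\subsection{Categories}\label{s:categories}
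In the algebraic category, ``manifold'', ``submanifold'', and ``submersion'' mean smooth variety, smooth locally closed subvariety, and smooth morphism. In every category, submersions are open and stable under base change. A surjective submersion exhibits its target as the quotient of its domain by the relation of lying in the same fiber. This follows from the existence of local sections or, for varieties, from faithfully flat descent.

\subsection{Complex reductive groups}
We use the following textbook facts; see for instance \cite{CM,TY} for the algebraic ones. The stabilizer of a semisimple element of $\g$ is connected and reductive, and is a Levi factor of a parabolic subgroup. Its Lie algebra inherits Jordan decompositions from $\g$, has a center consisting of semisimple elements, and its Levi subalgebras are Levi subalgebras of $\g$. One has $\g_y=\g_{y_\semi}\cap\g_{y_\nilp}$. By the Jacobson--Morozov theorem, a nilpotent element $n$ satisfies
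\begin{equation}\label{e:JM}
n\in[\g,n]\quad\text{and}\quad\CC^\times n\subset Gn.
\end{equation}
The Iwasawa decomposition gives $G=KP$ for any maximal compact subgroup $K$ and any parabolic subgroup $P$. We also apply these facts with a Levi subgroup in place of $G$.

\subsection{Poisson transversals}
Let $(X,\sigma)$ be a Poisson manifold. By linear algebra, a submanifold $S$ is a Poisson transversal if and only if $\sigma_y$ is non-degenerate on the conormal space $(T_yS)^\circ$ for every $y\in S$ \cite{FM1}. This condition does not depend on the sign of $\sigma$.

\begin{lemma}[{cf.\ \cite[Lemma 7]{FM1}}]\label{l:pullback}
Let $\phi:M\too X$ be a Poisson map and $S\subset X$ a Poisson transversal. Then $\phi^{-1}(S)$ is a Poisson transversal, and $\phi^*$ identifies the conormal spaces of $S$ with those of $\phi^{-1}(S)$. If $\phi$ is equivariant for a group or groupoid and $S$ is a Poisson slice, then so is $\phi^{-1}(S)$.
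\end{lemma}

\begin{proof}
Let $y=\phi(p)\in S$. The map $\phi^*:T_y^*X\too T_p^*M$ preserves the Poisson pairings. It is therefore injective on the non-degenerate subspace $(T_yS)^\circ$, whose image is again non-degenerate. Injectivity means that $\phi$ is transverse to $S$, and the image is then the conormal space of $\phi^{-1}(S)$. In the equivariant case, $\mathrm{d}\phi_p$ maps the tangent space of the orbit of $p$ onto that of the orbit of $y$. If the latter and $T_yS$ span $T_yX$, then the former and $(\mathrm{d}\phi_p)^{-1}(T_yS)$ span $T_pM$.
\end{proof}

\subsection{Hamiltonian actions}
The Poisson bivector of $\g\cong\g^*$ is
\[\sigma_y(u,v)=\langle y,[u,v]\rangle=\langle[y,u],v\rangle.\]
Its leaves are the adjoint orbits, so every Poisson transversal in $\g$ is a Poisson slice. The moment map of a Hamiltonian $G$-space $(M,\omega)$ is equivariant and Poisson, and it satisfies
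\begin{equation}\label{e:moment}
\omega(\xi_M,\cdot)=-\mathrm{d}\langle\mu,\xi\rangle,\qquad\xi\in\g,
\end{equation}
where $\xi_M$ is the vector field with flow $\exp(-t\xi)$.

\section{Slices in complex reductive Lie algebras}\label{s:slices}

Fix $x\in\g$, and let $L$, $\fl$, and $\fT=(e,h,f)$ be as in Section \ref{s:results}. Put $\z=\z(\fl)$ and $\fq=[\g,x_\semi]$, so that $\g=\z\oplus[\fl,\fl]\oplus\fq$ is an orthogonal decomposition into $L$-modules. Define
\[\lpr\coloneqq\{y\in\fl:\det(\ad_y|_\fq)\neq0\}=\{y\in\fl:\g_{y_\semi}\subset\fl\}.\]
The two descriptions agree because $\ad_y$ and $\ad_{y_\semi}$ have the same eigenvalues on $\fq$. The set $\lpr$ is $L$-invariant and Zariski-open in $\fl$. We also put
\[\Sigma\coloneqq\cS_\fT\cap\lpr\quad\text{and}\quad Z\coloneqq e+\z(\fl)_\gen=(e+\z)\cap\lpr.\]
Since $\z\subset\fl_f$, the set $Z$ is a smooth closed subvariety of $\Sigma$ containing $x$. By definition, the decomposition class of $x$ is $GZ$.

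\subsection{Transversality}
The representation theory of $\mathfrak{sl}_2$ shows that $\fl=\fl_e\oplus[f,\fl]$, that $\dim\fl_f=\dim\fl_e$, and that $\ad_h$ preserves $\fl_f$ with non-positive integer eigenvalues. Let $\lambda:\CC^\times\too L$ be the cocharacter with derivative $-h$. Then the maps $\rho_t(y)\coloneqq t^2\lambda(t)y$ preserve $\cS_\fT$, and
\begin{equation}\label{e:contract}
\lim_{t\to0}\rho_t(y)=e\quad\text{for all }y\in\cS_\fT.
\end{equation}

\begin{proposition}\label{p:transversal}
The subvariety $\cS_\fT$ is a Poisson slice in $\fl$, while $\lpr$ and $\Sigma$ are Poisson slices in $\g$. In particular, the action maps $L\times\cS_\fT\too\fl$ and $G\times\Sigma\too\g$ are submersions, and their images are Zariski-open.
\end{proposition}

\begin{proof}
The conormal space of $\cS_\fT$ in $\fl$ is $[f,\fl]$. It is complementary to the kernel $\fl_e$ of $\sigma_e|_\fl$, so $\sigma_y$ is non-degenerate on $[f,\fl]$ for $y$ near $e$. Now $\lambda(t)$ preserves $[f,\fl]$, and
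\[\sigma_{\rho_t(y)}(\lambda(t)u,\lambda(t)v)=t^2\sigma_y(u,v).\]
By \eqref{e:contract}, non-degeneracy holds for every $y\in\cS_\fT$.

The conormal spaces of $\lpr$ and $\Sigma$ in $\g$ are $\fq$ and $[f,\fl]\oplus\fq$. For $y\in\lpr$, the form $\sigma_y$ is non-degenerate on $\fq$ and satisfies $\sigma_y(\fl,\fq)=0$. The remaining claims follow.
\end{proof}

\subsection{A numerical invariant}
For $y\in\g$, put
\[d(y)\coloneqq\dim\g_{y_\semi}+\dim\g_y.\]
Since $\g_y=\g_{y_\semi}\cap\g_{y_\nilp}$, the function $d$ is constant on each decomposition class.

\begin{proposition}\label{p:max}
Every $y\in\Sigma$ satisfies $d(y)\leq d(x)$, with equality if and only if $y\in Z$.
\end{proposition}

\begin{proof}
We have $\g_{y_\semi}\subset\fl$, and Proposition \ref{p:transversal} gives $\g=[\g,y]+\fl_f$. Hence
\[\dim\g_{y_\semi}\leq\dim\g_{x_\semi}\quad\text{and}\quad\dim\g_y\leq\dim\fl_f=\dim\fl_e=\dim\g_x.\]
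This proves the inequality. Equality holds on $Z$, which lies in the class of $x$.

Conversely, equality forces $\g_{y_\semi}=\fl$ and $[\g,y]\cap\fl_f=0$. The first condition gives $y_\semi\in\z(\fl)_\gen$, so that $v\coloneqq y_\nilp-e$ lies in $\fl_f$ and $[\fl,y_\nilp]=[\fl,y]$. Applying \eqref{e:JM} in $\fl$, we find that
\[2v-[h,v]=2y_\nilp-[h,y_\nilp]\in\fl_f\cap[\fl,y]=0.\]
As $2$ is not an eigenvalue of $\ad_h$ on $\fl_f$, we get $v=0$. Thus $y\in Z$.
\end{proof}

\begin{corollary}\label{c:smooth}
The decomposition class $\D=GZ$ is a smooth closed subvariety of the open set $G\Sigma$, and $T_y\D=[\g,y]\oplus\z$ for all $y\in Z$.
\end{corollary}

\begin{proof}
Let $\alpha:G\times\Sigma\too G\Sigma$ be the action map, a surjective submersion. By Proposition \ref{p:max}, $\alpha^{-1}(\D)=G\times Z$, which is closed and smooth. Since $\alpha$ is open, $\D$ is closed in $G\Sigma$. In suitable analytic charts, $\alpha$ is a projection $V\times F\too V$ and $\alpha^{-1}(\D)$ is $(\D\cap V)\times F$. Hence $\D$ is smooth, and $T_y\D=\mathrm{d}\alpha(T_{(1,y)}(G\times Z))=[\g,y]+\z$. The sum is direct because $[\g,y]\subset[\fl,\fl]\oplus\fq$.
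\end{proof}

\subsection{The natural and complementary slices}
In this subsection we use the decomposition classes of the reductive Lie algebra $\fl$. Fix a maximal compact subgroup $K\subset L$ and a $K$-invariant norm on $\fl$.

\begin{lemma}\label{l:distance}
Let $y$ and $y'$ lie in the same decomposition class of $\fl$. There is a constant $C$ such that each point of $Ly$ is within distance $C$ of a point of $Ly'$.
\end{lemma}

\begin{proof}
After conjugating $y'$, we have Jordan decompositions $y=z+n$ and $y'=z'+n$ with $L_z=L_{z'}\eqqcolon H$. Choose a parabolic subgroup $P=HU$ of $L$, with unipotent radical $U$, and put $\fu=\mathrm{Lie}(U)$. The group $U$ preserves the affine space $y+\fu$. For $w\in y+\fu$, the operators $\ad_w$ and $\ad_y$ agree on the successive quotients of the lower central series of $\fu$. Therefore $\det(\ad_w|_\fu)=\det(\ad_y|_\fu)$, and this is non-zero because $\fl_y\cap\fu\subset\fl_z\cap\fu=0$. Every $U$-orbit in the connected space $y+\fu$ is thus open, so $Uy=y+\fu$. In the same way, $Uy'=y'+\fu$.

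Put $V=Hn+\fu$. From $L=KHU$ we obtain
\[Ly=K(z+V)\quad\text{and}\quad Ly'=K(z'+V).\]
The points $k(z+v)$ and $k(z'+v)$ are at distance $C\coloneqq\|z-z'\|$ for all $k\in K$ and $v\in V$.
\end{proof}

\begin{proposition}\label{p:formula}
We have $\cS_x=\lpr\cap L\cS_\fT=L\Sigma$ and $\cS_{x,\fT}=\Sigma$.
\end{proposition}

\begin{proof}
Let $\fm\subset\fl$ be a Levi subalgebra. A semisimple $z\in\fl$ has $\g_z=\fm$ if and only if $\fl_z=\fm$ and $z\in\lpr$. The sets \eqref{e:pieces} are therefore the intersections $\E\cap\lpr$, where $\E$ runs over the decomposition classes of $\fl$. Since $\lpr$ is an open neighborhood of $x$ in $\fl$, the closure of $\E\cap\lpr$ contains $x$ exactly when $\overline{\E}$ does. We claim that
\begin{equation}\label{e:union}
\bigcup_{x\in\overline{\E}}\E=L\cS_\fT.
\end{equation}
Intersecting \eqref{e:union} with the $L$-invariant set $\lpr$ gives the formula for $\cS_x$, and intersecting further with $\cS_\fT$ gives the formula for $\cS_{x,\fT}$.

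Let $y\in\cS_\fT$, and let $\E$ be its class. This class is invariant under $L$ and under translation by $\z$. It is also invariant under non-zero scalars, by \eqref{e:JM} applied in $\fl_{y_\semi}$. Hence $\E$ contains the points $x_\semi+\rho_t(y)$, which tend to $x$ as $t\to0$. This proves the inclusion $\supset$ in \eqref{e:union}.

Conversely, suppose that $x\in\overline{\E}$ and $y'\in\E$. The set $L\cS_\fT$ is Zariski-open and contains $x$, so there exists $y\in\E\cap\cS_\fT$. For each $t\in\CC^\times$, Lemma \ref{l:distance} provides $y'_t\in Ly'$ with $\|y'_t-\lambda(t)y\|\leq C$. Then
\[\|t^2y'_t-\rho_t(y)\|\leq C|t|^2,\]
and so $t^2y'_t\to e$ by \eqref{e:contract}. Thus $t^2y'_t$ lies in the open set $L\cS_\fT$ for small $t$. This set is invariant under $L$ and under every $\rho_t$, and hence under non-zero scalars. It follows that $y'\in L\cS_\fT$.
\end{proof}

This proof is valid whether closures are taken in the Zariski or the Euclidean topology.

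\section{Principal decomposition classes}\label{s:principal}

\begin{proof}[Proof of Main Theorem \ref{t:1}]
Choose a point of $\mu(M)$ at which $d|_{\mu(M)}$ is smallest, and let $\D_M$ be its decomposition class. Take any $x\in\D_M$, and form $\Sigma$ and $Z$ as in Section \ref{s:slices}. Since $d\geq d(x)$ on $\mu(M)$, Proposition \ref{p:max} shows that $\mu(M)\cap\Sigma\subset Z$. Together with equivariance and $\D_M=GZ$, this gives
\begin{equation}\label{e:key}
\mu^{-1}(Z)=\mu^{-1}(\Sigma)\quad\text{and}\quad\mu^{-1}(\D_M)=\mu^{-1}(G\Sigma).
\end{equation}

\textit{Parts (i) and (ii).} The set $\mu^{-1}(\D_M)$ is non-empty and $G$-invariant. As $G\Sigma$ is Zariski-open, \eqref{e:key} shows that its complement is a proper closed analytic subset of a connected complex manifold, or a proper closed subvariety of an irreducible variety. Hence $\mu^{-1}(\D_M)$ is open and dense. Its image $\mu(M)\cap\D_M=\mu(M)\cap G\Sigma$ is open in $\mu(M)$, and is dense by continuity. Any other class misses this non-empty open subset of $\mu(M)$, which proves uniqueness.

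\textit{Part (iii).} Let $p\in\mu^{-1}(x)$. By (ii), $\mu$ maps a neighborhood of $p$ into $\D_M$. Corollary \ref{c:smooth} then places the image of $\mathrm{d}\mu_p$ in $[\g,x]\oplus\z$. Any $\xi\in[\fl,\fl]_e=\g_x\cap[\fl,\fl]$ is orthogonal to both summands, so $\xi_M$ vanishes at $p$ by \eqref{e:moment}. The connected group $[L,L]_e^\circ$ therefore fixes $p$.

\textit{Part (iv).} Given $\fl$ and $e$, choose $x$ in $e+\z(\fl)_\gen$, so that the two meanings of $Z$ agree. The class $\D_M$ is smooth and is a union of adjoint orbits, so it is a Poisson submanifold of $\g$ with these orbits as leaves. Corollary \ref{c:smooth} says that $T_y\D_M=T_y(Gy)\oplus T_yZ$ for all $y\in Z$. Hence $Z$ is a Poisson slice in $\D_M$, with zero induced Poisson structure. The set $\mu^{-1}(Z)=\mu^{-1}(\Sigma)$ is a symplectic slice by Proposition \ref{p:transversal} and Lemma \ref{l:pullback}.

The group $L_e$ fixes $Z$ pointwise, and so preserves $\mu^{-1}(Z)$. Let $r:\g\cong\g^*\too\fl_e^*$ be the restriction map, which is $L_e$-equivariant. Restricting \eqref{e:moment} to $\mu^{-1}(Z)$ shows that $r\circ\mu$ is a moment map for $L_e$ there. On $Z$ the action is trivial and the Poisson structure is zero, so $r|_Z$ is a moment map.
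\end{proof}

\section{Symplectic groupoids and symplectic slices}\label{s:groupoids}

\subsection{Hamiltonian actions of symplectic groupoids}
A Lie groupoid $\G\tto X$ with a symplectic form $\Omega$ is a \textit{symplectic groupoid} when the graph of its multiplication $\mathsf{m}$ is Lagrangian for $\Omega\oplus\Omega\oplus(-\Omega)$. Equivalently, $\dim\G=2\dim X$ and the first identity below holds. An action $a:\G\times_XM\too M$ on a symplectic manifold $(M,\omega)$, along $\mu:M\too X$, is \textit{Hamiltonian} when its graph is coisotropic for $\Omega\oplus\omega\oplus(-\omega)$. That graph has half the ambient dimension, so this amounts to the second identity:
\begin{equation}\label{e:mult}
\mathsf{m}^*\Omega=\pr_1^*\Omega+\pr_2^*\Omega,\qquad a^*\omega=\pr_1^*\Omega+\pr_2^*\omega.
\end{equation}
We use two foundational facts from \cite{CDW,MW}.
\begin{itemize}
\item The base $X$ has a Poisson structure $\sigma$ for which $(\ttt,\sss):\G\too(X,\sigma)\times(X,-\sigma)$ is Poisson. The moment map of each Hamiltonian $\G$-space is Poisson for $\sigma$.
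\item The cotangent bundle $T^*G\cong G\times\g$ is a symplectic groupoid over $\g$, with $\sss(g,y)=y$ and $\ttt(g,y)=gy$, inducing the usual Poisson structure on $\g$. A Hamiltonian $G$-space is a Hamiltonian $T^*G$-space via $(g,\mu(p))p=gp$.
\end{itemize}

\subsection{The slice theorem for groupoids}

\begin{proof}[Proof of Main Theorem \ref{t:3}]
Apply Lemma \ref{l:pullback} to $\mu$, to $\sss$, and to $(\ttt,\sss)$. It shows that $Y$ is a symplectic slice, that $\G_S$ and $\G_S^S$ are symplectic submanifolds of $\G$, and that $\dim\G_S^S=2\dim S$.

We claim that $\ttt|_{\G_S}:\G_S\too X$ is a submersion. Let $g\in\G_S$, and let $\beta\in T^*_{\ttt(g)}X$ be such that $\ttt^*\beta$ lies in the conormal space $N=\sss^*(T_{\sss(g)}S)^\circ$ of $\G_S$. Since $(\ttt,\sss)$ is Poisson, the Poisson pairing of $\ttt^*\beta$ with $N$ vanishes. That pairing is non-degenerate on $N$, so $\ttt^*\beta=0$. As $\ttt:\G\too X$ is a submersion, $\beta=0$, and the claim follows.

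By base change, $\ttt:\G_S^S\too S$ is a submersion, and by inversion so is $\sss:\G_S^S\too S$. Thus $\G_S^S\tto S$ is a Lie groupoid acting on $Y$. Both identities in \eqref{e:mult} restrict, so this groupoid is symplectic and its action is Hamiltonian. This proves (i).

Let $a_S:\G_S\times_SY\too M$ be the restriction of $a$. The map $(g,p)\mapsto(g,gp)$ is an isomorphism
\[\G_S\times_SY\overset{\cong}{\too}\{(g,q)\in\G_S\times M:\ttt(g)=\mu(q)\},\]
with inverse $(g,q)\mapsto(g,g^{-1}q)$. It identifies $a_S$ with the base change of $\ttt|_{\G_S}$ along $\mu$. Hence $a_S$ is a submersion, and its image $\G Y$ is open. This proves (ii).

The groupoid $\G_S^S$ acts on $\G_S\times_SY$ by $k(g,p)=(gk^{-1},kp)$. This action preserves $a_S$. If $gp=g'p'$, then $k=(g')^{-1}g$ lies in $\G_S^S$ and sends $(g,p)$ to $(g',p')$. The orbits are thus the fibers of $a_S$. By Section \ref{s:categories}, the quotient exists and $a_S$ identifies it with $\G Y$. Finally, \eqref{e:mult} says that the restricted product form is $a_S^*\omega$. It therefore descends to the symplectic form $\omega|_{\G Y}$, which proves (iii).
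\end{proof}

\subsection{The slice theorem for reductive groups}

\begin{proof}[Proof of Main Theorem \ref{t:2}]
By Propositions \ref{p:transversal} and \ref{p:formula}, $\cS_x$ is a Zariski-open subset of the Poisson slice $\lpr$, and $\cS_{x,\fT}$ is the Poisson slice $\Sigma$. This proves (i). Parts (ii) and (iii) follow from Lemma \ref{l:pullback}, applied to $\mu$ and $\sss$. Since $\cS_x=L\Sigma$, both choices of $S$ give the open sets $GS=G\Sigma$ and $G\mu^{-1}(S)=\mu^{-1}(G\Sigma)$, which proves (iv). Part (v) is Main Theorem \ref{t:3}(iii) for $\G=T^*G$. In that case $a_S$ is the action map $G\times\mu^{-1}(S)\too M$, whose fibers are the classes of $\sim$.
\end{proof}

\end{document}
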